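\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\title{Independence of Heegner points of distinct discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G05, 11G15, 11G18, 11G50}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with a fixed modular parametrisation. We prove that, once finitely many discriminants are excluded, Heegner points of $E$ with pairwise distinct discriminants are linearly independent. The excluded set does not depend on the number of points. This removes the hypothesis on the odd parts of the class numbers from a theorem of Rosen and Silverman, and it allows the points to have arbitrary conductors and to share a CM field.
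\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ of conductor $N$, and fix a non-constant morphism $\phi \colon X_0(N) \to E$ over $\Q$ with $\phi(\infty) = 0$. A negative discriminant $\Delta$ is called a Heegner discriminant if the Kronecker symbol $(\Delta/p)$ equals $1$ for every prime $p \mid N$. A Heegner point of discriminant $\Delta$ on $X_0(N)$ is a cyclic isogeny of degree $N$ between two elliptic curves whose endomorphism rings both have discriminant $\Delta$. Its image under $\phi$ is called a Heegner point of $E$. In this article we show that, if one Heegner point of $E$ is chosen for each large Heegner discriminant, then the resulting infinite family satisfies no linear relation.

\begin{theorem}\label{thm:main}
There exists a constant $M = M(E, \phi)$ with the following property. Let $n \geq 1$ and let $P_1, \ldots, P_n$ be Heegner points of $E$ whose discriminants are pairwise distinct and greater than $M$ in absolute value. Then $P_1, \ldots, P_n$ are linearly independent over $\Z$.
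\end{theorem}

\medskip

Nekov\'a\v{r} and Schappacher \cite{NS} proved that only finitely many Heegner points are torsion, which is the case $n=1$. Buium and Poonen \cite{BP} proved that only finitely many lie in any given subgroup of finite rank. The problem of deciding which sets of Heegner points are independent was taken up by Rosen and Silverman, and the following results are known.
\begin{itemize}
\item Rosen and Silverman \cite{RS} proved independence when $E$ does not have complex multiplication (CM), the points are attached to the maximal orders of distinct fields, and the \emph{odd parts} of the class numbers exceed a constant depending only on $E$ and $\phi$.
\item \c{S}ahino\u{g}lu \cite{Sahinoglu} treated curves $E$ with CM, as well as orders of a fixed conductor. K\"uhne \cite{Kuhne} strengthened the theorem of Rosen and Silverman by means of a bound for intersections of ring class fields, which weakens as the number of fields grows. In both works the CM fields are distinct.
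\item Pila and Tsimerman \cite[Cor.~1.2]{PT} proved that the images of $n$ arbitrary CM points are independent, provided that the points are $M$-independent for a suitable $M$ \emph{depending on $n$}.
\end{itemize}
Here CM points $x_1, \ldots, x_n \in Y_0(N)$ are called $M$-independent if the underlying elliptic curves have discriminants greater than $M$ in absolute value and no two of them are related by a cyclic isogeny of degree $\leq M$.

Among these results, uniformity in $n$ comes at the price of a hypothesis which excludes, for instance, every field whose class number is a power of $2$. Points with the same CM field are allowed only if they are far apart in their isogeny class. Theorem~\ref{thm:main} has neither restriction. For example, it applies to a family with one point of each large conductor prime to $N$ over a single field, and to the union of such families over all fields.

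For CM points which need not be Heegner points, we show that the constant of Pila and Tsimerman depends only on the number of points which share a CM field.

\begin{theorem}\label{thm:fields}
For each $k \geq 1$ there exists $M = M(E, \phi, k)$ with the following property. Let $n \geq 1$ and let $x_1, \ldots, x_n \in Y_0(N)$ be $M$-independent CM points, at most $k$ of which have any one CM field. Then $\phi(x_1), \ldots, \phi(x_n)$ are linearly independent over $\Z$.
\end{theorem}

\medskip

Write $\Delta = f^2 D$, where $D$ is the discriminant of $K = \Q(\sqrt{\Delta})$, and let $K[f]$ be the ring class field of conductor $f$. A character of $\gal(K[f]/K)$ is called primitive if it is non-trivial on $\gal(K[f]/K[f/p])$ for every prime $p \mid f$. There are no primitive characters if $\Delta \equiv 4 \bmod 32$, since then $K[f] = K[f/2]$. In all other cases, the proof of Theorem~\ref{thm:main} gives the following non-vanishing result.

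\begin{theorem}\label{thm:L}
There exists $\delta > 0$ such that, for all but finitely many Heegner discriminants $\Delta = f^2 D \not\equiv 4 \bmod 32$, at least $\abs{\Delta}^{\delta}$ primitive characters $\chi$ of $\gal(K[f]/K)$ satisfy $L'(E/K, \chi, 1) \neq 0$.
\end{theorem}

For fixed $K$ and $f$ a high power of a fixed prime, the existence of such a character goes back to the work of Cornut and Vatsal on Mazur's conjecture \cite{Cornut, Vatsal, CV}. For $f = 1$, results of this kind are due to Michel and Venkatesh \cite{MV07} and Templier \cite{Templier}. See \cite{BT, VanOrder} for related results over totally real fields. For Theorem~\ref{thm:main} we need the characters to be primitive while $D$ and $f$ both vary without restriction.

\subsection{Overview of proof}

Suppose that $\sum c_i P_i = 0$, and assume for this sketch that no discriminant is $\equiv 4 \bmod 32$. Let $P$ be the point whose discriminant $\Delta = f^2 D$ is largest in absolute value. We look for a character $\chi$ of $\gal(K[f]/K)$ such that projection to the $\chi$-eigenspace kills every point except $P$. One projection then disposes of all the other points, however many there are.

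If $\chi^2 \neq 1$, then some automorphism on which $\chi$ is non-trivial fixes all the CM points of any other given field. So the projection kills the points with CM field different from $K$. We prove this in Section~\ref{sec:class}, and deduce Theorem~\ref{thm:fields}. If $\chi$ is also primitive, then the projection kills the points with CM field $K$ and smaller conductor.

The main task is therefore to show that $P$ has a non-zero component at a primitive character which is not quadratic. Each primitive component has small height, by the Gross--Zagier formula and subconvexity (Section~\ref{subsec:analytic}). It thus suffices to show that the sum of the primitive components, which we call the new part of $P$, has large height. For $f=1$ the new part is $P$ itself. In that case the comparison of a total with a subconvex bound is the method of \cite{MV07, Templier}, and Templier \cite{Templier} estimates the total by comparing the height of $P$ with that of a singular modulus.

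For general $f$, the height of the new part is an alternating sum over the squarefree divisors of $f$. We evaluate this sum in Section~\ref{sec:new} by a sieve. The large primes dividing $f$ are handled using the Hecke relations and Hasse's bound. For the small primes we need an asymptotic formula for the height pairing of two isogenous points, with an error term polynomial in the degree of the isogeny. This is proved in Section~\ref{sec:pairing}. We complete the argument in Section~\ref{sec:proof}, where we also treat pairs of discriminants $\Delta, 4\Delta$ with the same ring class field.

\subsection{Relations among Heegner points}

One cannot allow two points of each discriminant in Theorem~\ref{thm:main}. Indeed, an Atkin--Lehner involution $w$ preserves the discriminant of a Heegner point $x$, and $\phi(wx) = \pm \phi(x)$ up to torsion. The Hecke relations \eqref{eq:hecke} give further dependencies, for arbitrarily large discriminants. Applied at a large prime, they also show that the constant in Theorem~\ref{thm:fields} must depend on $k$.

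We do not obtain explicit values for the constants $M$. Our proofs use Siegel's lower bound for class numbers, and Theorem~\ref{thm:fields} also relies on the ineffective result of \cite{PT}. That result is not used for Theorems~\ref{thm:main} and \ref{thm:L}.

\section{Background}\label{sec:background}

Implied constants depend at most on $E$ and $\phi$, unless a subscript indicates otherwise. The letter $p$ denotes a prime, and $\psi(m) = m \prod_{p \mid m} (1 + 1/p)$.

\subsection{Heights}

Let $h$ denote the absolute logarithmic Weil height. The height of a non-zero polynomial is the projective height of its vector of coefficients. Let $\xi$ be the first coordinate on a Weierstrass model of $E$, and normalise the N\'eron--Tate height by $\hh = h \circ \xi + O(1)$. Put
\[ V = E(\Qbar) \otimes_\Z \C. \]
The height pairing extends to a positive definite, Galois-invariant Hermitian form $\langle \cdot, \cdot \rangle$ on $V$, and we write $\hh(Q) = \langle Q, Q \rangle$ for all $Q \in V$. From now on, identities between points of $E$ are understood in $V$.

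For $x = (A, C) \in Y_0(N)(\Qbar)$, where $C \subset A$ is cyclic of order $N$, write $j(x) = j(A)$. Since $j$ is a non-constant function on $X_0(N)$, we have
\begin{equation}\label{eq:crude}
\hh(\phi(x)) \ll 1 + h(j(x)).
\end{equation}
We will use the following three results.

\begin{lemma}[{\cite[Th.~1.1]{Pazuki}}]\label{lem:isog}
If there is an isogeny $A \to A'$ of degree $m$ between elliptic curves over $\Qbar$, then $\abs{h(j(A)) - h(j(A'))} \leq 10 + 12 \log m$.
\end{lemma}

\begin{lemma}[{\cite[\S 4]{BHK}}]\label{lem:lower}
If $A$ has CM by the order of discriminant $\Delta$, then $h(j(A)) \geq \log \abs{\Delta} - O(1)$.
\end{lemma}

\begin{proposition}[{\cite[Th.~1]{Habegger}}]\label{prop:Hab}
Let $G \in \Qbar[X, Y]$ be irreducible, with $d_1 = \deg_X G \geq 1$ and $d_2 = \deg_Y G \geq 1$. If $a, b \in \Qbar$ and $G(a, b) = 0$, then
\[ \left\lvert \frac{h(a)}{d_2} - \frac{h(b)}{d_1} \right\rvert \leq c(G) \max \left\{ \frac{h(a)}{d_2}, \frac{h(b)}{d_1} \right\}^{1/2}, \]
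where $c(G) = 5 \left( \log \left( 2^{\min\{d_1, d_2\}} (d_1+1)(d_2+1) \right) + h(G) \right)^{1/2}$.
\end{proposition}

\subsection{Hecke relations}\label{subsec:hecke}

Let $\sum a_m q^m$ be the newform attached to $E$. Hasse's bound gives $\abs{a_{p^r}} \leq (r+1) p^{r/2}$. Let $m$ be prime to $N$. Two points of $Y_0(N)$ are called $m$-isogenous if one is the quotient of the other by a cyclic subgroup of order $m$. This defines a correspondence of degree $\psi(m)$, equal to $\sum_{d^2 \mid m} \mu(d) T_{m/d^2}$. Its eigenvalue on the newform is $\psi(m) s(m)$, where
\[ s(m) = \frac{1}{\psi(m)} \sum_{d^2 \mid m} \mu(d) a_{m/d^2}. \]
The function $s$ is multiplicative. We have
\begin{equation}\label{eq:s}
s(p^2) = \frac{a_p^2 - p - 1}{p(p+1)} \quad \mbox{and} \quad \abs{s(2^{12})} \leq \frac{13 \cdot 2^6 + 11 \cdot 2^5}{3 \cdot 2^{11}} < \frac{1}{2},
\end{equation}
for $p \nmid N$ and for $N$ odd respectively.

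Fix $x = (A, C) \in Y_0(N)(\Qbar)$. For $p \nmid N$, let $\mathcal{T}_p$ be the $(p+1)$-regular tree of homothety classes of lattices in the rational $p$-adic Tate module of $A$. Let $o_p$ be the class of the Tate module itself. Consider tuples $v = (v_p)_{p \nmid N}$ of vertices with $v_p = o_p$ for almost all $p$. Each corresponds to a cyclic subgroup of $A$ of order prime to $N$, and so to a quotient $x_v \in Y_0(N)$ of $x$. The points $x_v, x_w$ are $m$-isogenous for $m = \prod_p p^{\mathrm{dist}(v_p, w_p)}$.

Put $P_v = \phi(x_v)$. For $u \in \mathcal{T}_p$, let $v[u]$ be the tuple obtained from $v$ by replacing $v_p$ with $u$. The homomorphism $J_0(N) \to E$ induced by $\phi$ takes $T_p$ to multiplication by $a_p$, and $T_p (\infty) = (p+1)(\infty)$. Hence
\begin{equation}\label{eq:hecke}
\sum_{u \text{ adjacent to } v_p} P_{v[u]} = a_p P_v.
\end{equation}

\subsection{Heegner points}\label{subsec:heegner}

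For the facts recalled here, see \cite{Gross}, \cite{Cox}, and the appendix on distribution relations in \cite{CV}.

Let $\Delta = f^2 D$ be a negative discriminant, let $K = \Q(\sqrt{D})$, and let $\mathcal{O}_f \subset K$ be the order of conductor $f$. Its class group $\cl(\Delta)$ is isomorphic to $\gal(K[f]/K)$, which acts simply transitively on the singular moduli of discriminant $\Delta$. Siegel's theorem \cite{Siegel} with the class number formula for orders, and genus theory, give respectively
\begin{equation}\label{eq:siegel}
\# \cl(\Delta) \gg_\epsilon \abs{\Delta}^{1/2 - \epsilon} \quad \mbox{and} \quad \# \left( \cl(\Delta)/\cl(\Delta)^2 \right) \ll_\epsilon \abs{\Delta}^{\epsilon}
\end{equation}
for every $\epsilon > 0$.

Suppose now that $\Delta$ is a Heegner discriminant and $x$ is a Heegner point of discriminant $\Delta$. Then $x$ and $P = \phi(x)$ are defined over $K[f]$. The group $\gal(K[f]/K)$ and the Atkin--Lehner involutions together act transitively on the Heegner points of discriminant $\Delta$. For each such involution $w$ we have $\phi \circ w = \pm \phi + \phi(w \infty)$, and $\phi(w \infty)$ is torsion by the Manin--Drinfeld theorem. This gives the following.

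\begin{lemma}\label{lem:orbit}
Every Heegner point of $E$ of discriminant $\Delta$ is equal in $V$ to $\pm \sigma P$ for some $\sigma \in \gal(K[f]/K)$.
\end{lemma}

Form the trees $\mathcal{T}_p$ for $x$. Say that a vertex has level $r$ if its ring of multipliers in $K \otimes \Q_p$ has conductor $p^r$. Each $x_v$ is a Heegner point, of conductor $\prod_p p^{\mathrm{level}(v_p)}$. A vertex of level $r \geq 1$ has one neighbour of level $r-1$, its parent, and $p$ neighbours of level $r+1$, its children. A vertex of level $0$ has $1 + (D/p)$ neighbours of level $0$, and $p - (D/p)$ children. By the main theorem of complex multiplication, the Artin symbol of $t \in (K \otimes \Q_p)^\times$ sends $x_v$ to $x_{v[t^{-1} v_p]}$.

Let $p \mid f$, and let $o_p'$ be the parent of $o_p$. The number of children of $o_p'$ is
\[ n_p = \begin{cases} p & \mbox{if } p^2 \mid f, \\ p - (D/p) & \mbox{otherwise.} \end{cases} \]
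Let $R_p$ be the set of the other neighbours of $o_p'$, so that $\# R_p \leq 2$. The group $(\mathcal{O}_{f/p} \otimes \Z_p)^\times$ permutes the children of $o_p'$ transitively, and its image in $\gal(K[f]/K)$ is $\gal(K[f]/K[f/p])$. Let $e_p \in \Q[\gal(K[f]/K)]$ be the average of the elements of this subgroup.

Call $v$ \emph{admissible} if $v_p = o_p$ for all $p \nmid f$ and $\mathrm{dist}(v_p, o_p') \leq 1$ for all $p \mid f$. In that case the conductor of $x_v$ divides $f$, so $x_v$ is defined over $K[f]$. If $v$ is admissible, $p \mid f$, and $v_p = o_p$, then the above description and \eqref{eq:hecke} give
\begin{align}
e_p P_v &= \frac{1}{n_p} \sum_{u \text{ child of } o_p'} P_{v[u]} \label{eq:trace1} \\
&= \frac{a_p}{n_p} P_{v[o_p']} - \frac{1}{n_p} \sum_{u \in R_p} P_{v[u]}. \label{eq:trace2}
\end{align}
All the tuples on the right-hand sides are again admissible.

Finally, suppose that $N$ is odd and $\Delta \equiv 1 \bmod 8$, so that $f$ is odd and $2$ splits in $K$. Let $F \in \gal(K[f]/K)$ be the Artin symbol of a prime above $2$. The vertices of level $0$ in $\mathcal{T}_2$ form a line, which a uniformiser at this prime translates by one step. Each of them has exactly one child. So \eqref{eq:hecke} shows that every Heegner point of $E$ of discriminant $4 \Delta$ has the form
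\begin{equation}\label{eq:double}
(a_2 - F - F^{-1}) P',
\end{equation}
where $P'$ is a Heegner point of $E$ of discriminant $\Delta$. The discriminants $4\Delta$ arising here are exactly the Heegner discriminants which are $\equiv 4 \bmod 32$. For all other Heegner discriminants, $n_p \geq 2$ for every $p$ dividing the conductor.

\subsection{An analytic estimate}\label{subsec:analytic}

Write $G_K = \gal(\Qbar/K)$. For a character $\chi \colon G_K \to \C^\times$ of finite order, define
\[ e_\chi Q = \int_{G_K} \overline{\chi(\sigma)} \, \sigma Q \, d\sigma \qquad (Q \in V), \]
using the Haar probability measure. This is the orthogonal projection of $V$ onto its $\chi$-eigenspace. We regard characters of $\gal(K[f]/K)$ as characters of $G_K$.

\begin{lemma}\label{lem:subconvex}
There exists $\delta_0 > 0$ with the following property. Let $P$ be a Heegner point of $E$ of discriminant $\Delta = f^2 D$, and let $\chi$ be a primitive character of $\gal(K[f]/K)$. Then
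\[ \hh(e_\chi P) \ll \abs{\Delta}^{-\delta_0}. \]
Moreover, $e_\chi P \neq 0$ if and only if $L'(E/K, \chi, 1) \neq 0$.
\end{lemma}

\begin{proof}
The formula of Gross and Zagier \cite{GZ}, as extended to primitive ring class characters by Cai, Shu, and Tian \cite[Th.~1.1]{CST}, states that
\begin{equation}\label{eq:GZ}
\hh(e_\chi P) = c \, [\mathcal{O}_f^\times : \Z^\times]^2 \, \frac{\abs{\Delta}^{1/2}}{(\# \cl(\Delta))^2} \, L'(E/K, \chi, 1),
\end{equation}
where $c > 0$ depends only on $E$ and $\phi$. This gives the last assertion.

The function $L(E/K, \chi, z)$ is the Rankin--Selberg convolution of the newform of $E$ with the theta series of $\chi$. It is entire and has conductor $N^2 \Delta^2$. If $\chi^2 = 1$, it is the product of the $L$-functions of two quadratic twists of $E$. By the subconvexity theorems of Michel and Venkatesh \cite[Th.~1.1 \& 1.2]{MV10}, there is an absolute $\eta \in (0, 1/4)$ such that, on the critical line, this function is bounded by a constant times the $(1/4 - \eta)$-th power of its analytic conductor. Thus
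\[ L(E/K, \chi, 1 + it) \ll \abs{\Delta}^{1/2 - 2\eta} (1 + \abs{t}) \qquad (t \in \mathbb{R}). \]
By the Phragm\'en--Lindel\"of principle, the same bound holds throughout $1 \leq \Re z \leq 2$. The functional equation then gives $L(E/K, \chi, z) \ll \abs{\Delta}^{1/2 - \eta}$ on the circle $\abs{z - 1} = \eta/2$. So $L'(E/K, \chi, 1) \ll \abs{\Delta}^{1/2 - \eta}$ by Cauchy's formula. By \eqref{eq:siegel} and \eqref{eq:GZ}, we may take $\delta_0 = \eta/2$.
\end{proof}

\section{Some class field theory}\label{sec:class}

\subsection{Automorphisms of ring class fields}

For an imaginary quadratic field $K$, let $K^\tf = \bigcup_f K[f]$. Every CM point of $Y_0(N)$ with CM field $K$ is defined over $K^\tf$. Indeed, it is given by two lattices in $K$, and both are stable under some order. The extension $K^\tf/\Q$ is generalised dihedral \cite[Lemma~9.3]{Cox}. In particular, every automorphism of $K^\tf$ which is non-trivial on $K$ is an involution.

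The next proposition identifies the points killed by $e_\chi$. Its first part is a form of a theorem of Cohn \cite[Th.~8.3.12]{Cohn}. It is the analogue for characters of a result of Fowler and Tron \cite[Prop.~3.1]{FT}, who obtain from Cohn's theorem an automorphism which moves a given singular modulus and fixes all the singular moduli of another field.

\begin{proposition}\label{prop:kill}
Let $\chi$ be a character of $\gal(K[f]/K)$ and let $Q \in E(\Qbar)$. Then $e_\chi Q = 0$ in each of the following cases:
\begin{enumerate}
\item $\chi^2 \neq 1$, and $Q$ is defined over $K_1^\tf$ for an imaginary quadratic field $K_1 \neq K$;
\item $\chi$ is primitive, and $Q$ is defined over $K[g]$ for some $g$ not divisible by $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to find $\sigma \in G_K$ with $\sigma Q = Q$ and $\chi(\sigma) \neq 1$, because then $e_\chi Q = e_\chi \sigma Q = \chi(\sigma) e_\chi Q$.

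In case (1), suppose that there is no such $\sigma$. Then $\chi$ factors through the group $\Gamma = \gal(K K_1^\tf / K)$, which embeds by restriction in $\gal(K_1^\tf/\Q)$. Since $K_1 \neq K$, the elements of $\Gamma$ which are non-trivial on $K_1$ form the complement of a subgroup of index $2$. So they generate $\Gamma$. They are all involutions, and hence $\chi^2 = 1$, contrary to hypothesis.

In case (2), choose a prime $p$ which divides $f$ to a higher power than it divides $g$. Then $(\mathcal{O}_{f/p} \otimes \Z_p)^\times \subset (\mathcal{O}_g \otimes \Z_p)^\times$, so the Artin symbols of the elements of the former group fix $K[g]$. Their restrictions to $K[f]$ make up $\gal(K[f]/K[f/p])$, on which $\chi$ is non-trivial.
\end{proof}

\subsection{Separating the CM fields}

Theorem~\ref{thm:fields} follows from Proposition~\ref{prop:kill} and the result of Pila and Tsimerman quoted in the introduction, which we use in the following form.

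\begin{proposition}[{\cite[Cor.~1.2]{PT}}]\label{prop:PT}
For each $k \geq 1$ there exists a positive integer $M_0 = M_0(E, \phi, k)$ such that any $M_0$-independent collection of at most $2k$ CM points of $Y_0(N)$ has linearly independent images under $\phi$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
By \eqref{eq:siegel}, we may choose $M \geq M_0$ such that the group of squares $\cl(\Delta)^2$ has more than $k^2 M_0^3$ elements whenever $\abs{\Delta} > M$. Suppose that $\sum c_i \phi(x_i) = 0$, with $c_i \in \Z$ and $c_1 \neq 0$. Let $K$ be the CM field of $x_1$. Relabel so that the points with CM field $K$ are $x_1, \ldots, x_l$, where $l \leq k$. Put
\[ Q = \sum_{i \leq l} c_i \phi(x_i) = - \sum_{i > l} c_i \phi(x_i). \]
The first expression shows that $Q$ is the sum of the $e_\chi Q$ over the characters $\chi$ of some $\gal(K[f]/K)$. The second shows, by Proposition~\ref{prop:kill}(1), that $e_\chi Q = 0$ unless $\chi^2 = 1$. Hence $\sigma^2 Q = Q$ for every $\sigma \in G_K$.

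At most $k \sum_{m \leq M_0} \psi(m) \leq k M_0^3$ singular moduli are related to one of $j(x_1), \ldots, j(x_l)$ by a cyclic isogeny of degree $\leq M_0$. For $\sigma \in G_K$ chosen at random and $i \leq l$, the number $\sigma^2 j(x_i)$ is uniformly distributed on a set with more than $k^2 M_0^3$ elements. So it is one of these singular moduli with probability less than $1/k$. Therefore, for some $\sigma$, the points
\[ x_1, \ldots, x_l, \sigma^2 x_1, \ldots, \sigma^2 x_l \]
are $M_0$-independent. The relation $\sigma^2 Q - Q = 0$ now contradicts Proposition~\ref{prop:PT}.
\end{proof}

\section{Heights of isogenous points}\label{sec:pairing}

Put $c_\phi = 2 \deg \phi / \psi(N)$. This section is devoted to the following estimate. The exponent $6$ is unimportant, but the dependence on $m$ must be polynomial for the application in Section~\ref{subsec:small}.

\begin{proposition}\label{prop:pairing}
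Let $m \geq 1$ be prime to $N$, and let $x, x' \in Y_0(N)(\Qbar)$ be $m$-isogenous. Then
\[ \langle \phi(x), \phi(x') \rangle = c_\phi \, s(m) \, h(j(x)) + O\left( m^6 \left( 1 + h(j(x)) \right)^{1/2} \right). \]
\end{proposition}

Let $\pi_1, \pi_2 \colon X_0(Nm) \to X_0(N)$ be the maps induced by $\tau \mapsto \tau$ and $\tau \mapsto m \tau$ on the upper half plane. Both have degree $\psi(m) \leq m^2$. The pairs of $m$-isogenous points are the pairs $(\pi_1(z), \pi_2(z))$ with $z \in Y_0(Nm)$. Put $\phi_i = \phi \circ \pi_i$ and $J = j \circ \pi_1$, so that
\[ \deg \phi_i = \psi(m) \deg \phi \quad \mbox{and} \quad \deg J = \psi(m) \psi(N). \]
We need two lemmata. A constant map is taken to have degree $0$.

\begin{lemma}\label{lem:degree}
We have $\deg(\phi_1 - \phi_2) = 2 (1 - s(m)) \psi(m) \deg \phi$.
\end{lemma}

\begin{proof}
For holomorphic differentials on a compact Riemann surface, put $(\omega_1, \omega_2) = i \int \omega_1 \wedge \overline{\omega_2}$. Let $\omega$ be an invariant differential on $E$ with $(\omega, \omega) = 1$. Then $\deg g = (g^* \omega, g^* \omega)$ for every morphism $g$ from a curve to $E$, and $g^* \omega$ is additive in $g$. The differential $\phi^* \omega$ is a multiple of the newform, so
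\[ (\phi_2^* \omega, \phi_1^* \omega) = (\pi_{1*} \pi_2^* \phi^* \omega, \phi^* \omega) = \psi(m) s(m) \deg \phi. \]
Now expand $(\phi_1^* \omega - \phi_2^* \omega, \phi_1^* \omega - \phi_2^* \omega)$.
\end{proof}

\begin{lemma}\label{lem:quasi}
Let $g \in \{\phi_1, \phi_2, \phi_1 - \phi_2\}$ and $z \in Y_0(Nm)(\Qbar)$. Then
\[ \hh(g(z)) = \frac{2 \deg g}{\deg J} \, h(J(z)) + O\left( m^6 \left( 1 + h(J(z)) \right)^{1/2} \right). \]
\end{lemma}

\begin{proof}
If $g$ is constant, then $g = g(\infty) = 0$ and the claim is trivial. So assume that $g$ is non-constant. By \eqref{eq:crude} and Lemma~\ref{lem:isog}, we have
\begin{equation}\label{eq:gcrude}
\hh(g(z)) \ll h(J(z)) + \log 2m
\end{equation}
for all $z \in Y_0(Nm)(\Qbar)$. The function $U = \xi \circ g$ has degree $2 \deg g \ll \deg J \ll m^2$. Let $G \in \Qbar[X, Y]$ be an irreducible polynomial with $G(J, U) = 0$. Its total degree $\rho$ satisfies $\rho \ll m^2$, and
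\[ \frac{\deg_X G}{\deg_Y G} = \frac{\deg U}{\deg J} = \frac{2 \deg g}{\deg J}. \]

We first bound $h(G)$. For each integer $t$ with $1 \leq t \leq \rho^2 + 1 + \deg U$, choose $z_t$ with $J(z_t) = t$. Discarding the poles of $U$, we obtain at least $\rho^2 + 1$ distinct points $(t, U(z_t))$ on the curve $G = 0$. By \eqref{eq:gcrude}, their coordinates have height $\ll \log 2m$. By B\'ezout's theorem, every polynomial of degree $\leq \rho$ which vanishes at these points is a scalar multiple of $G$. So the coefficients of $G$ are proportional, up to sign, to the maximal minors of a matrix with $r = \binom{\rho+2}{2} - 1$ rows, where each row lists the monomials of degree $\leq \rho$ at one of the points. Each row has height $\ll \rho \log 2m$. Hence
\[ h(G) \ll r \rho \log 2m + \log r! \ll m^7. \]

Suppose that $g(z) \neq 0$ on $E$, so that $U(z)$ is finite. Apply Proposition~\ref{prop:Hab} at $(J(z), U(z))$ and multiply by $\deg_X G$. Using \eqref{eq:gcrude}, we obtain
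\[ h(U(z)) - \frac{2 \deg g}{\deg J} h(J(z)) \ll m^2 \cdot m^{7/2} \left( h(J(z)) + \log 2m \right)^{1/2}. \]
This suffices, since $\hh(g(z)) = h(U(z)) + O(1)$.

If instead $z$ is a pole of $U$, then $J(z)$ is a root of the leading coefficient of $G$ with respect to $Y$. So $h(J(z)) \leq h(G) + \log 2 \ll m^7$, and hence $h(J(z)) \ll m^{7/2} h(J(z))^{1/2}$. As $\hh(g(z)) = 0$, the claim holds in this case too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairing}]
Choose $z$ with $(\pi_1(z), \pi_2(z)) = (x, x')$. Then
\[ 2 \langle \phi(x), \phi(x') \rangle = \hh(\phi_1(z)) + \hh(\phi_2(z)) - \hh(\phi_1(z) - \phi_2(z)). \]
Apply Lemma~\ref{lem:quasi} to each term. By Lemma~\ref{lem:degree}, the resulting coefficient of $h(j(x))$ is $4 s(m) \psi(m) \deg \phi / \deg J = 2 c_\phi s(m)$.
\end{proof}

\section{The new part of a Heegner point}\label{sec:new}

Throughout this section, $x$ is a Heegner point of discriminant $\Delta = f^2 D \not\equiv 4 \bmod 32$, and $\abs{\Delta}$ is sufficiently large in terms of $E$ and $\phi$. We use the notation of Section~\ref{subsec:heegner}, and put
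\[ P = \phi(x), \qquad H = h(j(x)), \qquad L = \log H. \]
By Lemma~\ref{lem:lower}, $H$ is large and $\log f \ll H$.

For squarefree $m \mid f$, let $e_m = \prod_{p \mid m} e_p$. These elements act as commuting orthogonal projections on $E(K[f]) \otimes \C$. On this space, the sum of the $e_\chi$ over the primitive characters $\chi$ is
\[ e_\new = \prod_{p \mid f} (1 - e_p). \]
To deal later with the points \eqref{eq:double}, we allow an extra factor $\lambda \in \Z[\gal(K[f]/K)]$. Let $(\lambda, \kappa)$ be one of the following:
\begin{enumerate}
\item[(a)] $\lambda = 1$ and $\kappa = 1$;
\item[(b)] $\lambda = 1 - F^{12}$ and $\kappa = 2 - 2 s(2^{12})$, provided that $N$ is odd and $\Delta \equiv 1 \bmod 8$.
\end{enumerate}
In both cases $\lambda$ has operator norm at most $2$, and $1 \leq \kappa \leq 3$ by \eqref{eq:s}. For $p \mid f$, put
\[ \alpha_p = \frac{1 + (n_p - 1) s(p^2)}{n_p}. \]

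\begin{proposition}\label{prop:new}
We have
\[ \hh(\lambda e_\new P) = \kappa c_\phi H \prod_{p \mid f} (1 - \alpha_p) + O(H L^{-5}). \]
In particular, $\hh(\lambda e_\new P) \gg H L^{-4}$.
\end{proposition}

In the proof, we divide the primes at $y = L^{18}$. Let $f_1$ be the product of the primes $p \mid f$ with $p \leq y$, and let $f_2$ be the product of the primes $p \mid f$ with $p > y$.

\subsection{Some preliminary estimates}

For $p \mid f$, put
\[ b_p = \frac{a_p}{n_p} \quad \mbox{and} \quad B_p = \frac{\abs{a_p} + 2}{n_p}. \]
Define $\alpha_m, b_m, B_m$ for squarefree $m \mid f$ by multiplicativity.

\begin{lemma}\label{lem:local}
For $p \mid f$, we have
\begin{gather*}
0 \leq \alpha_p \leq B_p^2 \leq 4/p + O(p^{-3/2}), \\
B_p^2 - b_p^2 \ll p^{-3/2}, \qquad \alpha_p - b_p^2 \ll p^{-2}.
\end{gather*}
Moreover,
\[ \prod_{p \mid f} (1 + B_p^2) \ll L^4, \qquad \prod_{p \mid f} (1 - \alpha_p) \gg L^{-4}, \qquad \sum_{p \mid f} B_p^2 \log p \ll L. \]
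\end{lemma}

\begin{proof}
By \eqref{eq:s},
\[ \alpha_p = \frac{p + 1 - n_p}{p \, n_p} + \frac{n_p (n_p - 1)}{p(p+1)} \, b_p^2. \]
Since $p - 1 \leq n_p \leq p+1$, the first term lies in $[0, 4/n_p^2]$, and the coefficient of $b_p^2$ lies in $[0,1]$ and is $1 + O(1/p)$. The estimates for a single prime now follow from $\abs{a_p} \leq 2 \sqrt{p}$. As $n_p \geq 2$, we also have
\[ 1 - \alpha_p = \left( 1 - \frac{1}{n_p} \right) \frac{(p+1)^2 - a_p^2}{p(p+1)} \geq \frac{(p-1)^2}{2p(p+1)} \geq \frac{1}{12}. \]
The primes $p > H$ dividing $f$ contribute at most $(\log f)/H \ll 1$ to $\sum_{p \mid f} (\log p)/p$. So Mertens' estimates for the primes $p \leq H$ give
\[ \sum_{p \mid f} \frac{1}{p} \leq \log L + O(1) \quad \mbox{and} \quad \sum_{p \mid f} \frac{\log p}{p} \ll L. \]
The last three assertions follow.
\end{proof}

Let $v$ be admissible, and suppose that $m \mid f$ is squarefree and $v_p = o_p$ for all $p \nmid m$. Then $x$ and $x_v$ are related by an isogeny of degree dividing $m^2$. So Lemma~\ref{lem:isog} gives
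\begin{equation}\label{eq:Hv}
h(j(x_v)) = H + O(\log 2m).
\end{equation}
Since $\log f \ll H$, it follows from this and \eqref{eq:crude} that, for every admissible $v$,
\begin{equation}\label{eq:Hbound}
h(j(x_v)) \ll H \quad \mbox{and} \quad \hh(P_v) \ll H.
\end{equation}

\begin{lemma}\label{lem:trace}
Let $m \mid f$ be squarefree, and let $v$ be admissible with $v_p = o_p$ for all $p \mid m$. Let $v'$ be obtained from $v$ by replacing $o_p$ with $o_p'$ for all $p \mid m$. Then
\[ e_m P_v = b_m P_{v'} + \sum_w \gamma_w P_w \quad \mbox{with} \quad \sum_w \abs{\gamma_w} \leq B_m - \abs{b_m}, \]
where $w$ runs over the admissible tuples which agree with $v$ at all $p \nmid m$. In particular, $\hh(e_m P_v) \ll B_m^2 H$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:trace2} for each $p \mid m$ in turn. The absolute values of the coefficients in \eqref{eq:trace2} have sum at most $B_p$, so those in the full expansion have sum at most $B_m$. Taking the first term at every step gives $b_m P_{v'}$. The final bound follows from \eqref{eq:Hbound} and the triangle inequality.
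\end{proof}

\subsection{The small primes}\label{subsec:small}

Put $\theta = \lambda \prod_{p \mid f_1} (1 - e_p)$. This has operator norm at most $2$.

\begin{lemma}\label{lem:small}
Let $v$ be admissible with $v_p = o_p$ for all $p \mid f_1$. Then
\[ \hh(\theta P_v) = \kappa c_\phi \, h(j(x_v)) \prod_{p \mid f_1} (1 - \alpha_p) + O(H L^{-9}). \]
\end{lemma}

\begin{proof}
Write $H_v = h(j(x_v))$. Since $\prod_{p \mid f_1} (1 - e_p)$ is an orthogonal projection,
\[ \hh(\theta P_v) = \sum_{m \mid f_1} \mu(m) \langle e_m \lambda P_v, \lambda P_v \rangle. \]
It therefore suffices to show that $\sum_{m \mid f_1} \abs{r_m} \ll H L^{-9}$, where
\[ r_m = \langle e_m \lambda P_v, \lambda P_v \rangle - \kappa c_\phi \alpha_m H_v. \]
We bound $r_m$ in two ways.

By \eqref{eq:trace1}, $e_m P_v$ is the average of the $P_w$, where $w_p$ runs independently over the children of $o_p'$ for each $p \mid m$, and $w_p = v_p$ otherwise. One of these children is $o_p$, and the other $n_p - 1$ are at distance $2$ from $o_p$. So $x_v$ and $x_w$ are $d^2$-isogenous, where $d$ is the product of the primes with $w_p \neq v_p$. As $s$ is multiplicative, the average of $s(d^2)$ over $w$ is $\alpha_m$. Proposition~\ref{prop:pairing} and \eqref{eq:Hbound} thus give
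\[ \langle e_m P_v, P_v \rangle = c_\phi \alpha_m H_v + O(m^{12} H^{1/2}). \]
In case (b), $f$ is odd, and $F^{12} x_v$ is obtained by moving $v_2 = o_2$ a distance $12$. So $F^{12} x_v$ and $x_w$ are $2^{12} d^2$-isogenous, and in the same way
\[ \langle e_m P_v, F^{12} P_v \rangle = c_\phi s(2^{12}) \alpha_m H_v + O(m^{12} H^{1/2}). \]
In that case, $\langle e_m \lambda P_v, \lambda P_v \rangle = 2 \langle e_m P_v, P_v \rangle - 2 \langle e_m P_v, F^{12} P_v \rangle$. Hence $r_m \ll m^{12} H^{1/2}$ in both cases, and so
\[ \sum_{m \mid f_1, \ m \leq H^{1/30}} \abs{r_m} \ll H^{13/30 + 1/2} = H^{14/15}. \]

On the other hand, $\langle e_m \lambda P_v, \lambda P_v \rangle = \hh(\lambda e_m P_v)$, so $r_m \ll B_m^2 H$ by Lemmata~\ref{lem:local} and \ref{lem:trace}. We now use Rankin's trick with exponent $\beta = 1/\log y$. For $p \leq y$ we have $p^\beta < 3$. Hence, by Lemma~\ref{lem:local},
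\[ \sum_{m \mid f_1, \ m > H^{1/30}} B_m^2 \leq H^{-\beta/30} \prod_{p \mid f_1} (1 + 3 B_p^2) \ll L^{12} \exp\left( - \frac{L}{540 \log L} \right) \ll L^{-9}. \]
The two ranges together give the required bound.
\end{proof}

\subsection{The large primes}

We can now estimate the height of the new part.

\begin{proof}[Proof of Proposition~\ref{prop:new}]
We have $\lambda e_\new = \theta \prod_{p \mid f_2} (1 - e_p)$. The product and all the $e_m$ are orthogonal projections commuting with $\theta$. So
\begin{equation}\label{eq:sieve}
\hh(\lambda e_\new P) = \sum_{m \mid f_2} \mu(m) \, \hh(\theta e_m P).
\end{equation}
For $m \mid f_2$, let $v(m)$ be the tuple with entries $o_p'$ for $p \mid m$ and $o_p$ otherwise. By Lemma~\ref{lem:trace},
\[ \theta e_m P = b_m \theta P_{v(m)} + \sum_w \gamma_w \theta P_w \quad \mbox{with} \quad \sum_w \abs{\gamma_w} \leq B_m - \abs{b_m}. \]
The vectors $\theta P_{v(m)}$ and $\theta P_w$ have height $\ll H$ by \eqref{eq:Hbound}. Since
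\[ 2 \abs{b_m} (B_m - \abs{b_m}) + (B_m - \abs{b_m})^2 = B_m^2 - b_m^2, \]
we obtain that
\[ \hh(\theta e_m P) = b_m^2 \, \hh(\theta P_{v(m)}) + O\left( (B_m^2 - b_m^2) H \right). \]
Also, by Lemma~\ref{lem:small} and \eqref{eq:Hv},
\[ \hh(\theta P_{v(m)}) = \kappa c_\phi H \prod_{p \mid f_1} (1 - \alpha_p) + O(H L^{-9} + \log m). \]

Substitute these two formulae into \eqref{eq:sieve}. By Lemma~\ref{lem:local}, the sums occurring in the error terms satisfy
\begin{align*}
\sum_{m \mid f_2} b_m^2 &\leq \prod_{p \mid f_2} (1 + B_p^2) \ll L^4, \\
\sum_{m \mid f_2} b_m^2 \log m &\leq \prod_{p \mid f_2} (1 + B_p^2) \cdot \sum_{p \mid f_2} B_p^2 \log p \ll L^5, \\
\sum_{m \mid f_2} (B_m^2 - b_m^2) &\leq \prod_{p \mid f_2} (1 + B_p^2) \cdot \sum_{p \mid f_2} (B_p^2 - b_p^2) \ll L^4 y^{-1/2} = L^{-5}.
\end{align*}
Therefore,
\[ \hh(\lambda e_\new P) = \kappa c_\phi H \prod_{p \mid f_1} (1 - \alpha_p) \prod_{p \mid f_2} (1 - b_p^2) + O(H L^{-5}). \]
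All the factors in these products lie in $[0, 1]$. So replacing $b_p^2$ with $\alpha_p$ for $p \mid f_2$ changes the main term by $O(H \sum_{p > y} p^{-2}) = O(H/y)$. This proves the formula. The lower bound follows from Lemma~\ref{lem:local}, since $L$ is large.
\end{proof}

\subsection{Counting primitive characters}

Extend each character of $\gal(K[f]/K)$ linearly to the group ring. The following consequence of Proposition~\ref{prop:new} is all that we will need in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:chars}
There are $\gg \abs{\Delta}^{\delta_0}$ primitive characters $\chi$ of $\gal(K[f]/K)$ such that
\[ \chi^2 \neq 1, \qquad \chi(\lambda) \neq 0, \qquad e_\chi P \neq 0. \]
\end{proposition}

\begin{proof}
By orthogonality and Proposition~\ref{prop:new},
\[ \sum_{\chi \text{ primitive}} \abs{\chi(\lambda)}^2 \, \hh(e_\chi P) = \hh(\lambda e_\new P) \geq 1. \]
Each term is $\ll \abs{\Delta}^{-\delta_0}$ by Lemma~\ref{lem:subconvex}. So $\gg \abs{\Delta}^{\delta_0}$ terms are non-zero. By \eqref{eq:siegel}, only $O(\abs{\Delta}^{\delta_0/2})$ characters satisfy $\chi^2 = 1$.
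\end{proof}

Theorem~\ref{thm:L} follows, with $\delta = \delta_0/2$, from the case $\lambda = 1$ of this proposition and the last assertion of Lemma~\ref{lem:subconvex}.

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:proof}

Choose $M$ so that Proposition~\ref{prop:chars} provides at least one character, for each permitted $\lambda$, whenever $\abs{\Delta} > M/4$. Let $P_1, \ldots, P_n$ be Heegner points of $E$ with pairwise distinct discriminants $\Delta_1, \ldots, \Delta_n$ satisfying $\abs{\Delta_i} > M$. Suppose that they are linearly dependent. After discarding some of the points, we have
\begin{equation}\label{eq:relation}
c_1 P_1 + \cdots + c_n P_n = 0,
\end{equation}
where $n \geq 1$ and the $c_i$ are non-zero integers.

Put $\Delta_i^\circ = \Delta_i/4$ if $\Delta_i \equiv 4 \bmod 32$, and $\Delta_i^\circ = \Delta_i$ otherwise. Then $\Delta_i^\circ$ is a Heegner discriminant, $\Delta_i^\circ \not\equiv 4 \bmod 32$, and $\abs{\Delta_i^\circ} > M/4$. The discriminants $\Delta_i$ and $\Delta_i^\circ$ have the same ring class field, and $P_i$ is defined over it.

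Let $\Delta = f^2 D$ be the largest of the $\Delta_i^\circ$ in absolute value, and let $K = \Q(\sqrt{D})$. If $\Delta_i^\circ \neq \Delta$, then either the CM field of $P_i$ differs from $K$, or $P_i$ is defined over $K[g]$ for some $g < f$. So Proposition~\ref{prop:kill} and \eqref{eq:relation} imply that
\begin{equation}\label{eq:projected}
\sum_{i \, : \, \Delta_i^\circ = \Delta} c_i \, e_\chi P_i = 0
\end{equation}
for every primitive character $\chi$ of $\gal(K[f]/K)$ with $\chi^2 \neq 1$. This sum is non-empty. Since the $\Delta_i$ are distinct, it has at most one term with $\Delta_i = \Delta$, at most one term with $\Delta_i = 4 \Delta$, and no others.

\subsection{The case where \texorpdfstring{$4\Delta$}{4 Delta} does not occur}

Suppose that \eqref{eq:projected} has no term with $\Delta_i = 4\Delta$. Then it has a single term, and the corresponding point $P_i$ has discriminant $\Delta$. So $e_\chi P_i = 0$ for every primitive $\chi$ with $\chi^2 \neq 1$. This contradicts Proposition~\ref{prop:chars} with $\lambda = 1$.

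\subsection{The case where \texorpdfstring{$4\Delta$}{4 Delta} occurs}

Suppose that \eqref{eq:projected} has a term with $\Delta_i = 4\Delta$. Then $N$ is odd and $\Delta \equiv 1 \bmod 8$. Let $c' \neq 0$ be the coefficient of this term. Let $c$ be the coefficient of the term with $\Delta_i = \Delta$, or $c = 0$ if there is no such term.

Fix a Heegner point $P$ of $E$ of discriminant $\Delta$. By Proposition~\ref{prop:chars} with $\lambda = 1 - F^{12}$, there is a primitive character $\chi$ such that $\chi^2 \neq 1$, $\chi(F)^{12} \neq 1$, and $e_\chi P \neq 0$. Put $t = \chi(F) + \chi(F)^{-1}$, which is real. By Lemma~\ref{lem:orbit} and \eqref{eq:double}, equation \eqref{eq:projected} becomes
\[ \left( c \zeta + c' \zeta' (a_2 - t) \right) e_\chi P = 0 \]
for some roots of unity $\zeta, \zeta'$. Hence $\abs{a_2 - t} = \abs{c/c'}$, and so $t \in \Q$. The root of unity $\chi(F)$ thus has degree at most $2$ over $\Q$, and its order is $1$, $2$, $3$, $4$, or $6$. This contradicts $\chi(F)^{12} \neq 1$, and Theorem~\ref{thm:main} is proved.

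\end{document}
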